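\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\np}{\mathsf{np}}
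\newcommand{\set}[1]{\llbracket {#1} \rrbracket}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title[A residue proof of KP integrability]
{A residue proof of the KP integrability of non-perturbative differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof that the non-perturbative differentials of generalized topological recursion are KP integrable, as conjectured by Borot and Eynard and proved by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin. The determinantal identities follow from the residue theorem and a count of pole orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Krichever's algebro-geometric solutions of the KP hierarchy~\cite{Kri77} and Fay's determinantal identities~\cite{Fay73} have a common elementary explanation. The product of a Baker--Akhiezer half-differential and a dual one is a meromorphic differential on a compact curve, so its residues add up to zero. Borot and Eynard~\cite{BE12} used topological recursion to deform these half-differentials in a formal parameter $\hbar$, and conjectured that integrability survives. The deformation creates poles of ever higher order at the points where the recursion takes place, and these poles obstruct the classical argument.

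The conjecture is now a theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin, who proved it twice~\cite{ABDKS24,ABDKS26b}. Our aim is to show that the classical argument does apply after all, because the new poles carry no residue. We derive this from the definition of the recursion, by one argument that covers all genera and all local types of the spectral curve.

\subsection{Notation} The following conventions are used below.
\begin{itemize}
\item $\set n=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$. A sum over $\set n=\sqcup_\alpha J_\alpha$ runs over unordered partitions into non-empty blocks.
\item $\det^\circ(A_{ij})=(-1)^{n-1}\sum_\sigma\prod_{i=1}^nA_{i,\sigma(i)}$, where $\sigma$ runs over the $n$-cycles.
\item $[u^r]$ extracts the coefficient of $u^r$, and $\cS(u)=(e^{u/2}-e^{-u/2})/u$.
\item $(\int_\gamma)^j\omega$ is the integral of a symmetric differential $\omega$ over $\gamma$ in $j$ of its arguments.
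\item Series in $\hbar$ are formal, and analytic statements about them refer to each coefficient.
\end{itemize}

\subsection{KP integrability as a determinantal identity}\label{sec:KP}
Let $\varpi_n$, $n\ge1$, be symmetric meromorphic $n$-differentials on a Riemann surface. Assume that in a local coordinate $z$ the differences $\varpi_n-\delta_{n,2}B_0$, where $B_0=dz_1dz_2/(z_1-z_2)^2$, have no poles along the diagonals. The \emph{kernel} of this system is the following expansion at a point where all these differences are regular:
\begin{equation}\label{eq:kernel}
K(a,b)=\frac{\sqrt{da}\sqrt{db}}{a-b}\,
\exp\sum_{m\ge1}\frac1{m!}\Bigl(\int_b^a\Bigr)^m(\varpi_m-\delta_{m,2}B_0).
\end{equation}
As in~\cite{ABDKS24}, the system is called \emph{KP integrable} if $\varpi_n(z_{\set n})=\det^\circ(K(z_i,z_j))$ for all $n\ge2$. We return to tau functions in Section~\ref{sec:Hirota}.

\subsection{Topological recursion}\label{sec:TR}
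Let $\Sigma$ be a compact connected Riemann surface of genus $\cg\ge0$ with a symplectic basis of cycles $\fA_j,\fB_j$. Let $B$ be the Bergman kernel with zero $\fA$-periods, and let $E$ be the prime form (see Section~\ref{sec:theta}). Fix non-zero meromorphic differentials $dx$ and $dy$. A point where they have orders $r-1$ and $s-1$ is \emph{special} unless $r=s=1$ or $r+s\le0$. Fix any set $\cP$ of special points, called the \emph{key points}. The cycles are chosen to avoid $\cP$.

We recall the generalized topological recursion of~\cite{ABDKS25a}, which contains the original one~\cite{EO07}. It produces the series
\[
\omega_m=\sum_{g\ge0,\ 2g-2+m>0}\hbar^{2g-2+m}\omega^{(g)}_m,\qquad m\ge1.
\]
For nearby points $a,b$ and $n\ge0$ put
\begin{align}
\cT_n(a,b;z_{\set n})&=\delta_{n,1}\int_b^aB(\cdot,z_1)
+\sum_{j\ge1}\frac1{j!}\Bigl(\int_b^a\Bigr)^j\omega_{j+n}(\cdot,z_{\set n}),\label{eq:T}\\
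\cK_n(a,b;z_{\set n})&=\frac{e^{\cT_0(a,b)}}{E(a,b)}
\sum_{\set n=\sqcup_\alpha J_\alpha}\prod_\alpha\cT_{|J_\alpha|}(a,b;z_{J_\alpha}).\label{eq:Kn}
\end{align}
If $\Phi=\phi(x(a),x(b))\sqrt{dx(a)}\sqrt{dx(b)}$ has at most a simple pole on the diagonal, put
\begin{equation}\label{eq:W}
\cW[\Phi](z,u)=e^{u(\cS(u\hbar\partial_x)-1)y}\,
\phi\bigl(x+\tfrac{u\hbar}2,x-\tfrac{u\hbar}2\bigr)\,dx,\qquad x=x(z),\quad y=y(z).
\end{equation}
The shift amounts to substituting $a=e^{u\hbar\partial_x/2}z$ and $b=e^{-u\hbar\partial_x/2}z$. At each order in $\hbar$ the result is a Laurent polynomial in $u$ whose coefficients are meromorphic in $z$, also at the zeros and poles of $dx$ and $dy$.

\begin{definition}[\cite{ABDKS25a}]
The differentials $\omega_m$ are determined, order by order in $\hbar$, by
\begin{equation}\label{eq:TR}
\omega_{n+1}(z_0,z_{\set n})=-\sum_{q\in\cP}\res_{z=q}\Bigl(\int_q^zB(\cdot,z_0)\Bigr)
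\sum_{r\ge1}\Bigl(-d\frac1{dy}\Bigr)^r[u^r]\,\cW[\cK_n](z,u;z_{\set n}).
\end{equation}
\end{definition}

Our $\cW[\cK_n]$ is the differential $\cW_n$ of~\cite{ABDKS24,ABDKS25a}. To match the formulas, use~\eqref{eq:Eexp} below in the coordinate $x$, together with $\int_{x-u\hbar/2}^{x+u\hbar/2}g\,dx=u\hbar\,\cS(u\hbar\partial_x)g$.

The $\omega_m$ are symmetric~\cite[Section~2.3]{ABDKS25a}. This fact is needed already to state the main theorem, and it is the only result on topological recursion that we import. Two more properties can be read off from~\eqref{eq:TR}.

\begin{enumerate}[(i)]
\item By induction, each $\omega^{(g)}_m$ with $2g-2+m>0$ is a finite sum of products $\xi_1(z_1)\cdots\xi_m(z_m)$, where each $\xi_i$ is proportional to a Taylor coefficient of $B(\cdot,z_i)$ at a key point. Such differentials are holomorphic outside $\cP$ and have no residues and no $\fA$-periods.
\item The operation $\res_{z=q}(\int_q^zB(\cdot,z_0))$ reproduces the principal part at $q$ of a differential without residue, and $[u^0]\cW[\cK_n]=\omega_{n+1}+\delta_{n,1}B$. Hence the differential $\sum_{r\ge0}(-d\frac1{dy})^r[u^r]\cW[\cK_n]$ is holomorphic at each $q\in\cP$.
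\end{enumerate}

For a key point $q$ and a function $f$ holomorphic at $q$, define the linear functional
\begin{equation}\label{eq:L}
\cL_f\Phi=\res_{z=q}\sum_{r\ge0}(\partial_y^rf)\,[u^r]\,\cW[\Phi](z,u).
\end{equation}
Multiplying the differential in (ii) by $f$ and integrating by parts, we get the \emph{loop equations}
\begin{equation}\label{eq:loop}
\cL_f\,\cK_n(\cdot,\cdot\,;z_{\set n})=0,\qquad n\ge0,\quad z_1,\dots,z_n\notin\cP.
\end{equation}

\subsection{Non-perturbative differentials}
The non-perturbative differentials $\omega^\np_n$ and their $n|n$ extensions $\Omega^\bullet_n$ couple the $\omega_m$ to a theta function~\cite{EM11,BE12}; they are defined in Section~\ref{sec:def}. Borot and Eynard checked their conjecture to the first two orders. Guo, Ji, and Zhang~\cite{GJZ23} proved KP integrability for the original recursion when $x$ is a meromorphic function with a single pole. The case $\cg=0$ was settled in~\cite{ABDKS26a,ABDKS25a}.

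The first general proof~\cite{ABDKS24} uses sums over graphs to extend the $x-y$ swap and a deformation formula to the non-perturbative setting. Both operations are known to preserve integrability, and they connect a given system to Krichever's. Degenerate key points are then reached by a limit. The second proof~\cite{ABDKS26b} develops a generalized blobbed recursion, shows that convolution of systems of differentials preserves integrability, and takes Krichever's differentials as blobs. It also treats other blobs, which we do not consider.

Both proofs transport integrability from systems already known to have it. The proof below uses neither such a system nor any of these operations. It has four steps.
\begin{itemize}
\item The $\Omega^\bullet_n$ satisfy the loop equations, by linearity (Lemma~\ref{lem:loop}).
\item A differential operator turns $\cL_f$ into a plain residue on the diagonal (Lemma~\ref{lem:V}).
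\item A count of pole orders shows that the product of a half-differential and a dual one has no residue at a key point (Theorem~\ref{thm:local}). This is the main new step.
\item The residue theorem then gives the row expansion of a determinant (Theorem~\ref{thm:main}).
\end{itemize}

\begin{remark}
Several ideas are borrowed. The last step is the classical argument recalled above; for its fermionic form see Raina~\cite{Rai89}. Proving bilinear equations by examining one critical point at a time goes back to Givental~\cite{Giv03}, whose local input is the Witten--Kontsevich theorem. The Fourier series~\eqref{eq:Fourier} is the sum over filling fractions of~\cite{EM11}, and loop equations for the $\omega^\np_n$ were obtained in~\cite{ABDKS24}. The reading of loop equations as differential operators acting on one fermion is due to Kac and Schwarz~\cite{KS91}; see also~\cite{ADKMV06}. The operator in Lemma~\ref{lem:V} is a dressing operator in the manner of Sato, and it can be viewed as a local substitute for the integral transform that realizes the $x-y$ swap in~\cite{ABDKS25b}. Finally, Equation~\eqref{eq:diag} is a bilinear version of the bosonization rule $\partial\psi={:}J\psi{:}$.
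\end{remark}

\section{Necessary facts about theta functions and the prime form}\label{sec:theta}

Everything in this section is classical, see~\cite{Fay73} and~\cite[Chapter~IIIb, \S1]{Mum84}.

\subsection{Theta functions}
Let $\eta=(\eta_1,\dots,\eta_\cg)$ be the holomorphic differentials with $\oint_{\fA_i}\eta_j=\delta_{i,j}$, and let $\Pi_{ij}=\oint_{\fB_i}\eta_j$. Then $\oint_{\fB_j}B=2\pi\ii\,\eta_j$, and $\Pi$ is symmetric with positive definite imaginary part. For $\mu,\nu\in\C^\cg$ put
\[
\Theta_{\mu,\nu}(v)=\sum_{k\in\Z^\cg+\mu}e^{\pi\ii\,k\cdot\Pi k+2\pi\ii\,k\cdot(v+\nu)}.
\]
If $e_j$ is the $j$-th unit vector, then
\begin{equation}\label{eq:quasi}
\begin{aligned}
\Theta_{\mu,\nu}(v\pm e_j)&=e^{\pm2\pi\ii\mu_j}\,\Theta_{\mu,\nu}(v),\\
\Theta_{\mu,\nu}(v\pm\Pi e_j)&=e^{-\pi\ii\Pi_{jj}\mp2\pi\ii(v_j+\nu_j)}\,\Theta_{\mu,\nu}(v).
\end{aligned}
\end{equation}

\subsection{Prime form}
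Fix a non-singular odd half-integer characteristic $(\mu_*,\nu_*)$ and write $\Theta_*=\Theta_{\mu_*,\nu_*}$. The differential $\sum_j\partial_j\Theta_*(0)\,\eta_j$ is the square of a section $h$ of a square root of the canonical bundle. All half-differentials below refer to this square root. For $a,b$ in the universal cover $\widetilde\Sigma$, the prime form is
\begin{equation}\label{eq:E}
E(a,b)=\frac{\Theta_*(\int_b^a\eta)}{h(a)h(b)}.
\end{equation}
For $\cg=0$ we take instead $E=(a-b)/(\sqrt{da}\sqrt{db})$ and $\Theta_{\mu,\nu}=1$. The prime form is holomorphic and skew-symmetric. It vanishes, to first order, exactly when $a$ and $b$ lie over the same point of $\Sigma$. One has $B=d_ad_b\log E$, and
\begin{gather}
\frac1{E(a,b)}=\frac{\sqrt{da}\sqrt{db}}{a-b}\exp\Bigl(\frac12\int_b^a\!\int_b^a(B-B_0)\Bigr)
\quad\text{in any local coordinate},\label{eq:Eexp}\\
\frac{E(a,a')E(b',b)}{E(a,b')E(a',b)}=\exp\int_b^a\!\int_{b'}^{a'}B.\label{eq:cross}
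\end{gather}

\section{Basic constructions and statements}

This section contains the statements, and Section~\ref{sec:proofs} proves them in the same order.

\subsection{Definitions of the non-perturbative objects}\label{sec:def}
Fix $\mu,\nu,w\in\C^\cg$ with $\Theta_{\mu,\nu}(w)\ne0$. For a $1$-chain $\gamma$ in $\Sigma\setminus\cP$ with complex coefficients put
\begin{align}
Z(\gamma)&=\exp\sum_{m\ge1}\frac1{m!}\Bigl(\int_\gamma\Bigr)^m\omega_m,\notag\\
Z^\np(\gamma)&=\exp\biggl(\sum_{m\ge1}\frac1{m!}
\Bigl(\int_\gamma+\frac1{2\pi\ii}\sum_{j=1}^\cg\partial_{w_j}\oint_{\fB_j}\Bigr)^m\omega_m\biggr)\,
\Theta_{\mu,\nu}\Bigl(w+\int_\gamma\eta\Bigr).\label{eq:Znp}
\end{align}
The operator $\frac1{2\pi\ii}\partial_{w_j}$ multiplies the $k$-th term of the theta series by $k_j$. Therefore
\begin{equation}\label{eq:Fourier}
Z^\np(\gamma)=\sum_{k\in\Z^\cg+\mu}
e^{\pi\ii\,k\cdot\Pi k+2\pi\ii\,k\cdot(w+\nu+\int_\gamma\eta)}\,Z(\gamma+k\cdot\fB).
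\end{equation}
At each order in $\hbar$ the last factor is a polynomial in $k$, so the sum converges locally uniformly.

\begin{definition}[\cite{BE12,ABDKS24}]
For $a_i,b_i\in\widetilde\Sigma$, let $\gamma$ be the projection to $\Sigma$ of a sum of paths from $b_i$ to $a_i$, $i\in\set n$, chosen so that $\gamma$ avoids $\cP$. Put $\Omega^\bullet_0=1$,
\begin{equation}\label{eq:Omega}
\Omega^\bullet_n(a_{\set n};b_{\set n})=
\frac{\prod_{i<j}E(a_i,a_j)E(b_j,b_i)}{\prod_{i,j}E(a_i,b_j)}\,\frac{Z^\np(\gamma)}{Z^\np(0)},
\end{equation}
and $K=\Omega^\bullet_1$. The connected half-differentials $\Omega_n$ are defined by
\begin{equation}\label{eq:conn}
\Omega^\bullet_n(a_{\set n};b_{\set n})=\sum_{\set n=\sqcup_\alpha J_\alpha}\prod_\alpha\Omega_{|J_\alpha|}(a_{J_\alpha};b_{J_\alpha}).
\end{equation}
The \emph{non-perturbative differential} $\omega^\np_n(z_{\set n})$ is the restriction of $\Omega_n$ to $a_i=b_i=z_i$. For $n=1$ one first subtracts $\sqrt{da}\sqrt{db}/(a-b)$.
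\end{definition}

\begin{remark}\label{rem:conv}
For $(\mu,\nu)=(\mu_*,\nu_*)$, expanding~\eqref{eq:Znp} by the multinomial theorem gives the $\Omega^{\np,\bullet}_n$ of~\cite[Definition~3.1]{ABDKS24} without the factor $\prod_i\exp(\hbar^{-1}\int_{b_i}^{a_i}y\,dx)$. This factor has the form $\prod_ig(a_i)/g(b_i)$, so restoring it affects neither identity of Theorem~\ref{thm:main}. Moreover, $e^{2\pi\ii\beta\cdot w}\Theta_{\mu,\nu}(w)$ is a constant multiple of $\Theta_{\mu+\beta,\nu-\Pi\beta}(w)$. Thus complex characteristics also cover the variants in~\cite[Corollary~3.15]{ABDKS24}.
\end{remark}

\begin{lemma}\label{lem:analytic}
The half-differential $\Omega^\bullet_n$ is meromorphic on $\widetilde\Sigma^{2n}$ and has the following properties.
\begin{enumerate}[(a)]
\item It is skew-symmetric in the $a_i$ and in the $b_i$.
\item Its poles occur only where an argument lies over $\cP$, or where some $a_i$ and $b_j$ lie over the same point. The latter poles are simple, and in a local coordinate
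\[
\Omega^\bullet_{n+1}(a,a_{\set n};b,b_{\set n})-\frac{\sqrt{da}\sqrt{db}}{a-b}\,\Omega^\bullet_n(a_{\set n};b_{\set n})
\]
has no pole along $a=b$.
\item At each order in $\hbar$, the orders of the poles over $\cP$ are bounded independently of $n$.
\item When $a_i$ goes around a cycle, $\Omega^\bullet_n$ is multiplied by a constant independent of $n$ and of the arguments. When $b_i$ goes around the same cycle, it is divided by this constant.
\end{enumerate}
\end{lemma}

\subsection{Loop equations and their normal form}\label{sec:local}
Fix a key point $q$, a lift of $q$ to $\widetilde\Sigma$, and a local coordinate $z$ centered there. Near $q$ we identify points with their coordinates, and we regard half-differentials as functions by dropping $\sqrt{dz}$. A tuple of points of $\widetilde\Sigma$ is called \emph{admissible} if it lies over pairwise distinct points of $\Sigma\setminus\cP$.

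\begin{lemma}\label{lem:loop}
For every admissible $(a_{\set n},b_{\set n})$ and every $f$ holomorphic at $q$,
\[
\cL_f\,\Omega^\bullet_{n+1}(\cdot\,,a_{\set n};\,\cdot\,,b_{\set n})=0.
\]
\end{lemma}

Let $\cM$ denote the power series in $\hbar$ whose coefficients are meromorphic germs at the origin, in one or several variables, with poles only on the coordinate hyperplanes. For $\Phi(a,b)\in\cM$ put
\[
\tr\Phi=\res_{b=0}\Phi(b,b)\,db.
\]
Let $\cD$ be the algebra of power series in $\hbar$ whose coefficients are differential operators in $z$ with coefficients meromorphic at $0$. We write $A\mapsto A^*$ for the anti-involution of $\cD$ that fixes functions and sends $\partial_z$ to $-\partial_z$. A subscript on an operator indicates the variable in which it acts.

\begin{lemma}\label{lem:V}
There is $V\in1+\hbar\cD$ such that $V^+=V$ and $V^-=(V^{-1})^*$ satisfy
\begin{gather}
\cL_f\Phi=\tr\bigl(f(a)\,V^+_aV^-_b\Phi\bigr)\quad\text{for all }f\in\C[z]\text{ and }\Phi(a,b)\in\cM,\label{eq:normal}\\
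V^+_aV^-_b\frac1{a-b}-\frac1{a-b}\in\cM.\label{eq:Cauchy}
\end{gather}
\end{lemma}

\subsection{Residues at the key points}
Let $\cF^+$ and $\cF^-$ be the sets of all germs at $z=0$ of the form
\[
\Psi^+(z)=\Omega^\bullet_n(z,a_2,\dots,a_n;b_{\set n})
\quad\text{and}\quad
\Psi^-(z)=\Omega^\bullet_m(a'_{\set m};z,b'_2,\dots,b'_m),
\]
respectively. Here $n,m\ge1$ are arbitrary, and in each expression the arguments other than $z$ form an arbitrary admissible tuple.

\begin{theorem}\label{thm:local}
For all $\Psi^+\in\cF^+$ and $\Psi^-\in\cF^-$ the product $(V^+\Psi^+)(V^-\Psi^-)$ is holomorphic at $z=0$. Consequently,
\[
\res_{z=0}\Psi^+(z)\Psi^-(z)\,dz=0.
\]
\end{theorem}

\begin{remark}
As an illustration, take $\Sigma=\C P^1$, $x=z^2/2$, $y=z$, and $\cP=\{0\}$. Then $\omega^{(0)}_3=\prod_{i=1}^3d(z_i^{-1})$ and $\omega^{(1)}_1=d(z^{-3})/24$. If $\Psi^\pm=c_0+c_1z+c_2z^2+\cdots$ at $\hbar=0$, then the principal part of $\Psi^\pm$ is
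\[
\pm\frac\hbar{24}\Bigl(\frac{5c_0}{z^3}-\frac{7c_1}{z^2}+\frac{5c_2}z\Bigr)+O(\hbar^2).
\]
The symmetry of the sequence $5,-7,5$ makes the residue of $\Psi^+\Psi^-$ vanish at order $\hbar$. Here one can take $V^\pm=1\mp\hbar\bigl(\frac12\partial_z\circ z^{-1}\circ\partial_z+\frac5{24}z^{-3}\bigr)+O(\hbar^2)$.
\end{remark}

\subsection{KP integrability}
By Remark~\ref{rem:conv}, the next statement comprises Theorem~3.14 and Corollary~3.15 of~\cite{ABDKS24}.

\begin{theorem}\label{thm:main}
For any initial data $(\Sigma,dx,dy,\cP)$ of generalized topological recursion and any $\mu,\nu,w$ with $\Theta_{\mu,\nu}(w)\ne0$,
\begin{align}
\Omega^\bullet_n(a_{\set n};b_{\set n})&=\det\bigl(K(a_i,b_j)\bigr),&&n\ge1,\label{eq:main1}\\
\omega^\np_n(z_{\set n})&={\det}^\circ\bigl(K(z_i,z_j)\bigr),&&n\ge2.\label{eq:main2}
\end{align}
\end{theorem}

A routine expansion, given in Section~\ref{sec:Hirota}, confirms that $K$ is the kernel~\eqref{eq:kernel} of $\{\omega^\np_n\}$. So~\eqref{eq:main2} says that this system is KP integrable.

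\begin{remark}
For $\cP=\emptyset$ the theorem is Fay's identity, and for $\cg=0$ it is the KP integrability of topological recursion on a rational curve. The proof assumes neither of these cases.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the analytic properties}
We prove Lemma~\ref{lem:analytic}. By~\eqref{eq:Znp} and property (i) of Section~\ref{sec:TR}, each coefficient of $Z^\np(\gamma)$ is a polynomial in finitely many integrals $\int_\gamma\xi$, with coefficients that are entire functions of $\int_\gamma\eta$. The differentials $\xi$ have poles only in $\cP$ and no residues, and neither they nor the polynomial depend on $\gamma$. Each $\xi$ has a meromorphic primitive $X$ on $\widetilde\Sigma$, and $\int_\gamma\xi=\sum_iX(a_i)-\sum_iX(b_i)$.

Hence $Z^\np(\gamma)$ is independent of the paths, is symmetric in the $a_i$ and in the $b_i$, and does not change when a pair $a=b$ is added. Its poles lie over $\cP$, and their orders are bounded independently of $n$. Now (a), (b), and (c) follow from~\eqref{eq:Omega} and the properties of $E$. For the residue in (b), note that~\eqref{eq:cross} equals $1$ at $a=b$.

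To prove (d), use~\eqref{eq:Fourier}. Adding $\pm\fA_j$ to $\gamma$ does not change $Z$, and adding $\pm\fB_j$ is compensated by a shift of $k$. So $Z^\np(\gamma)$ acquires the factors~\eqref{eq:quasi} with $v=w+\int_\gamma\eta$. By~\eqref{eq:E}, the point $a_1$ enters $n$ such quasi-periodic factors in the numerator of~\eqref{eq:Omega} and $n$ in the denominator, and the same holds for $b_1$. We have
\[
\int_\gamma\eta+\sum_{l>1}\int_{a_l}^{a_1}\eta-\sum_l\int_{b_l}^{a_1}\eta=0,
\qquad
\int_\gamma\eta+\sum_{l>1}\int_{b_1}^{b_l}\eta-\sum_l\int_{b_1}^{a_l}\eta=0.
\]
Thus the multipliers in $a_1$ are $e^{2\pi\ii(\mu-\mu_*)_j}$ along $\fA_j$ and $e^{-2\pi\ii(w+\nu-\nu_*)_j}$ along $\fB_j$, and the multipliers in $b_1$ are their inverses. \qed

\subsection{Proof of the loop equations}
We prove Lemma~\ref{lem:loop}. Let $a,b$ lie in a disc around $q$ that is disjoint from $\gamma$ and from the cycles $\fB_j$. Write $\Omega^\bullet_n(a_{\set n};b_{\set n})=\sum_kC_k$ according to~\eqref{eq:Fourier}, and put $\Gamma=\gamma+k\cdot\fB$. By~\eqref{eq:cross} and $\oint_{\fB_j}B=2\pi\ii\,\eta_j$, the $k$-th term of $\Omega^\bullet_{n+1}(a,a_{\set n};b,b_{\set n})$ is $C_k$ times
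\begin{align*}
\frac{\exp\bigl(\int_b^a\!\int_\Gamma B\bigr)}{E(a,b)}\,\frac{Z(\Gamma+[b,a])}{Z(\Gamma)}
&=\frac1{E(a,b)}\exp\sum_{m\ge0}\frac1{m!}\Bigl(\int_\Gamma\Bigr)^m\cT_m(a,b;\cdot)\\
&=\sum_{m\ge0}\frac1{m!}\Bigl(\int_\Gamma\Bigr)^m\cK_m(a,b;\cdot).
\end{align*}
Here $[b,a]$ is a path from $b$ to $a$ in the punctured disc. The first equality is the binomial theorem, and the second is the exponential formula for set partitions.

By~\eqref{eq:loop}, the functional $\cL_f$ annihilates each term of the last sum. It can be applied term by term: $\cW[\cK_m]=O(\hbar^{m-1})$, the residue is an integral over a small circle away from $\Gamma$, and the sum over $k$ converges locally uniformly. \qed

\subsection{Proof of the normal form}
We prove Lemma~\ref{lem:V}. For $A\in\cD$ and $\Phi\in\cM$,
\begin{equation}\label{eq:adj}
\tr(A_a\Phi)=\tr(A^*_b\Phi),\qquad(A_a-A^*_b)\frac1{a-b}\in\cM.
\end{equation}
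Both statements are clear if $A$ is a function or $A=\partial_z$. They pass to products because
\[
(AC)_a-(AC)^*_b=A_a(C_a-C^*_b)+C^*_b(A_a-A^*_b)
=(A_a-A^*_b)C_a+(C_a-C^*_b)A^*_b.
\]
Taking $A=V^{-1}$ in the second statement and applying $V_a$, we obtain~\eqref{eq:Cauchy} for every $V\in1+\hbar\cD$. It remains to achieve~\eqref{eq:normal}.

In the coordinate $z$, the operation $\phi\sqrt{dx}\mapsto(\partial_x\phi)\sqrt{dx}$ is given by
\[
\nabla=\frac1{x'}\,\partial_z-\frac{x''}{2(x')^2}\in\cD,\qquad\nabla^*=-\nabla.
\]
So for $\Phi\in\cM$ the shift in~\eqref{eq:W} is the action of $e^{u\hbar(\nabla_a-\nabla_b)/2}$, followed by restriction to the diagonal. Moving $\nabla_b$ to the first variable by~\eqref{eq:adj}, we get $\cL_f\Phi=\tr(\hat f_a\Phi)$, where
\begin{equation}\label{eq:hat}
\hat f=\sum_{r\ge0}[u^r]\;e^{u\hbar\nabla/2}\circ(\partial_y^rf)\,e^{u(\cS(u\hbar\partial_x)-1)y}\circ e^{u\hbar\nabla/2}
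\ \in\ f+\hbar\cD.
\end{equation}
At each order in $\hbar$ this sum is finite.

We claim that $\hat1=1$ and $\widehat{fg}=\hat f\hat g$. It suffices to check this near a point close to $q$ where both $x$ and $y$ are local coordinates. For $f=e^{vy}$ with $v\in\C$, the sum in~\eqref{eq:hat} substitutes $u=v$. Hence $\widehat{e^{vy}}$ acts on $\phi(x)\sqrt{dx}$ by
\[
\phi(x)\longmapsto\exp\Bigl(\frac1\hbar\int_x^{x+v\hbar}y\,dx\Bigr)\,\phi(x+v\hbar).
\]
These operators form a one-parameter group, so the claim holds for linear combinations of exponentials. At a given point and a given order in $\hbar$, the coefficients of $\widehat{fg}-\hat f\hat g$ depend only on finite jets of $f$ and $g$. Every finite jet is the jet of a linear combination of exponentials, and the claim follows.

Write $\hat z=z+\sum_{j\ge1}\hbar^jA_j$, and look for $V=\sum_{d\ge0}\hbar^dV_d$ with $V_0=1$ and $V\hat z=zV$. This means
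\[
[V_d,z]=-\sum_{j=1}^dV_{d-j}A_j,\qquad d\ge1.
\]
These equations can be solved one after another, because $[c(z)\partial_z^{l+1},z]=(l+1)c(z)\partial_z^l$. Then $\hat f=f(\hat z)=V^{-1}fV$ for every polynomial $f$. Moving $V^{-1}$ to the second variable by~\eqref{eq:adj} gives~\eqref{eq:normal}. \qed

\subsection{Proof of the vanishing of residues}
We prove Theorem~\ref{thm:local}. Fix $d$ and work modulo $\hbar^{d+1}$. The order of a pole now means the largest order among the coefficients of $\hbar^0,\dots,\hbar^d$. For $\Psi^\pm\in\cF^\pm$ write
\[
\psi^\pm=V^\pm\Psi^\pm,\qquad H=\psi^+\psi^-.
\]
By Lemma~\ref{lem:analytic}(c), there is a least $N\ge0$ such that $z^NH$ is holomorphic at $0$ for \emph{all} pairs $(\Psi^+,\Psi^-)$. We shall show that $z^NH'$ is also holomorphic for all pairs. Differentiation raises the order of a pole, so this forces $N=0$.

\medskip\noindent\emph{Step 1: a formula for $H'$.}
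Insert one more pair of points $a,b$ near $q$ into $\Psi^\pm$:
\begin{align*}
F^+(a,b,z)&=\Omega^\bullet_{n+1}(a,z,a_2,\dots,a_n;\,b,b_{\set n}),\\
F^-(a,b,z)&=\Omega^\bullet_{m+1}(a,a'_{\set m};\,b,z,b'_2,\dots,b'_m).
\end{align*}
By Lemma~\ref{lem:analytic}(a),(b),
\begin{equation}\label{eq:F}
F^+-\frac{\Psi^+(z)}{a-b}+\frac{\Psi^+(a)}{z-b}\in\cM,\qquad
F^--\frac{\Psi^-(z)}{a-b}+\frac{\Psi^-(b)}{a-z}\in\cM.
\end{equation}
Applying the operators $V^\pm$ and using~\eqref{eq:Cauchy}, we get
\begin{equation}\label{eq:VF}
\begin{aligned}
V^+_aV^-_bV^+_zF^+&=\frac{\psi^+(z)}{a-b}-\frac{\psi^+(a)}{z-b}+G^+(a,b,z),\\
V^+_aV^-_bV^-_zF^-&=\frac{\psi^-(z)}{a-b}-\frac{\psi^-(b)}{a-z}+G^-(a,b,z),
\end{aligned}
\end{equation}
with $G^\pm\in\cM$. By Lemma~\ref{lem:analytic}(a), $G^+$ is skew-symmetric in $(a,z)$ and $G^-$ is skew-symmetric in $(b,z)$. In particular, $G^\pm(z,z,z)=0$.

By~\eqref{eq:F}, the poles along $a=b$ cancel in the combination
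\begin{equation}\label{eq:Phi}
\Phi(a,b,z)=(V^+_zF^+)\,\psi^-(z)-\psi^+(z)\,(V^-_zF^-).
\end{equation}
So we may define
\[
Q(b,z)=\bigl(V^+_aV^-_b\Phi\bigr)\big|_{a=b},\qquad R(b,z)=Q(b,z)-\frac{2H(z)}{b-z}.
\]
Substituting~\eqref{eq:VF}, we find
\[
R=\Bigl(\frac{\psi^+(b)-\psi^+(z)}{b-z}+G^+(b,b,z)\Bigr)\psi^-(z)
+\psi^+(z)\Bigl(\frac{\psi^-(b)-\psi^-(z)}{b-z}-G^-(b,b,z)\Bigr).
\]
Thus $R$ can have poles only along $b=0$ and $z=0$, and
\begin{equation}\label{eq:diag}
R(z,z)=H'(z).
\end{equation}

\medskip\noindent\emph{Step 2: $R$ has no pole along $b=0$.}
For every small $z\ne0$, Lemma~\ref{lem:loop} gives $\cL_fF^\pm(\cdot,\cdot,z)=0$. These identities can be differentiated in $z$, so $\cL_f\Phi(\cdot,\cdot,z)=0$. For fixed $z\neq0$ the germ of $\Phi$ at $a=b=0$ belongs to $\cM$. Hence~\eqref{eq:normal} yields
\[
\res_{b=0}f(b)\,Q(b,z)\,db=0\quad\text{for all polynomials }f.
\]
Therefore $Q$ has no pole along $b=0$, and neither has $R$.

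\medskip\noindent\emph{Step 3: $z^NR$ has no pole along $z=0$.}
Fix small, distinct, non-zero $a$ and $b$. Then the germ of $-F^\pm(a,b,\cdot)$ at $z=0$ is itself an element of $\cF^\pm$. So the definition of $N$ applies to both products in~\eqref{eq:Phi}, and $z^N\Phi$ has no pole along $z=0$. This property is preserved by the operators $V^+_a$, $V^-_b$ and by the restriction to $a=b$. It therefore holds for $z^NQ$, and hence for $z^NR$.

\medskip
By Steps 2 and 3, $z^NR(b,z)$ is holomorphic at the origin. By~\eqref{eq:diag}, so is $z^NH'(z)$, and therefore $N=0$. Since $d$ was arbitrary, $H$ is holomorphic to all orders. Finally, the first formula in~\eqref{eq:adj} gives
\[
\res_{z=0}\Psi^+\Psi^-\,dz=\tr\bigl(V^{-1}_a\,\psi^+(a)\Psi^-(b)\bigr)
=\tr\bigl(\psi^+(a)\psi^-(b)\bigr)=\res_{z=0}H\,dz=0.
\]
This proves Theorem~\ref{thm:local}. \qed

\subsection{Proof of the KP integrability}
We prove Theorem~\ref{thm:main}. Take an admissible tuple $(a_{\set n},b_{\set n})$ and consider
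\[
K(a_1,z)\,\Omega^\bullet_n(z,a_2,\dots,a_n;b_{\set n}).
\]
By Lemma~\ref{lem:analytic}(d), this is a single-valued meromorphic differential in $z\in\Sigma$. By Theorem~\ref{thm:local}, it has no residues at the key points. Its other poles are at $a_1,b_1,\dots,b_n$, and Lemma~\ref{lem:analytic}(a),(b) gives the residues there. The sum of all residues is zero, that is,
\[
\Omega^\bullet_n(a_{\set n};b_{\set n})=\sum_{j=1}^n(-1)^{j-1}K(a_1,b_j)\,
\Omega^\bullet_{n-1}(a_{\set n\setminus\{1\}};b_{\set n\setminus\{j\}}).
\]
This is the expansion of a determinant along its first row, so~\eqref{eq:main1} follows by induction on $n$.

Decomposing permutations into cycles and comparing with~\eqref{eq:conn}, we obtain $\Omega_n=\det^\circ(K(a_i,b_j))$. For $n\ge2$ this expression involves no diagonal entries, and setting $a_i=b_i=z_i$ gives~\eqref{eq:main2}. \qed

\section{Back to the Hirota formulation of KP integrability}\label{sec:Hirota}

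Borot and Eynard phrased their conjecture in terms of Hirota equations. For completeness we include the standard translation, following~\cite[Sections~2.4 and~2.6]{ABDKS26b}.

Choose a point $o\notin\cP$ and a coordinate $z$ centered at $o$. Define $\tau(t_1,t_2,\dots)$ by replacing $\int_\gamma$ with the functional $\res_{z=0}\sum_{k\ge1}t_kz^{-k}$ in
\[
\exp\Bigl(\frac12\int_\gamma\!\int_\gamma(B-B_0)\Bigr)\frac{Z^\np(\gamma)}{Z^\np(0)}.
\]
This is the non-perturbative tau function of~\cite[Section~5]{ABDKS24}. Let $[z]=(z,z^2/2,z^3/3,\dots)$. For points near $o$, the two functionals agree on holomorphic differentials when $t=\sum_i([a_i]-[b_i])$. Dropping the factors $\sqrt{dz}$, we get from~\eqref{eq:Eexp} and~\eqref{eq:cross}
\begin{equation}\label{eq:Miwa}
\Omega^\bullet_n(a_{\set n};b_{\set n})=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}\;
\tau\Bigl(\sum_i([a_i]-[b_i])\Bigr).
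\end{equation}

\begin{proposition}
Let $\delta_z=\sum_{k\ge1}z^{k-1}dz\,\partial_{t_k}$. Then
\begin{equation}\label{eq:logtau}
\omega^\np_n(z_{\set n})=\delta_{z_1}\cdots\delta_{z_n}\log\tau\big|_{t=0}+\delta_{n,2}B_0,
\end{equation}
and $K$ is the kernel~\eqref{eq:kernel} of the system $\{\omega^\np_n\}$. Moreover, $\tau$ is a KP tau function:
\begin{equation}\label{eq:Hirota}
\res_{z=0}\,e^{\sum_{k\ge1}(t_k-t'_k)z^{-k}}\,\tau(t-[z])\,\tau(t'+[z])\,\frac{dz}{z^2}=0.
\end{equation}
\end{proposition}

\begin{proof}
Denote the right hand side of~\eqref{eq:logtau} by $\alpha_n\,dz_1\cdots dz_n$. Put $a_i=b_i+\epsilon_i$ and $\epsilon^I=\prod_{i\in I}\epsilon_i$. Modulo $\epsilon_1^2,\dots,\epsilon_n^2$, Equation~\eqref{eq:Miwa} becomes
\[
\epsilon^{\set n}\,\Omega^\bullet_n\equiv\exp\sum_{\emptyset\ne I\subset\set n}\epsilon^I\alpha_{|I|}(b_I)
\equiv\sum_{\set n=\sqcup_\beta J_\beta}\prod_\beta
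\bigl(\delta_{|J_\beta|,1}+\epsilon^{J_\beta}\alpha_{|J_\beta|}(b_{J_\beta})\bigr).
\]
By~\eqref{eq:conn}, $\epsilon^{\set n}\Omega_n\equiv\delta_{n,1}+\epsilon^{\set n}\alpha_n$, which proves~\eqref{eq:logtau}. Given~\eqref{eq:logtau}, Taylor's formula for $\log\tau$ turns the case $n=1$ of~\eqref{eq:Miwa} into~\eqref{eq:kernel}.

Next, take admissible tuples $(0,a_{\set n},b_{\set n})$ and $(0,a'_{\set n},b'_{\set n})$ inside a small circle around $o$, and consider
\[
\Omega^\bullet_{n+1}(0,a_{\set n};z,b_{\set n})\;\Omega^\bullet_{n+1}(z,a'_{\set n};0,b'_{\set n}).
\]
This is a meromorphic differential in $z\in\Sigma$. By Theorem~\ref{thm:local} it has no residues outside the circle, so its integral over the circle vanishes. By~\eqref{eq:Miwa}, on the circle it is a non-zero constant multiple of the differential in~\eqref{eq:Hirota}, evaluated at $t=\sum_i([a_i]-[b_i])$ and $t'=\sum_i([a'_i]-[b'_i])$. The first $n$ power sums in $n$ variables are algebraically independent and $n$ is arbitrary, so~\eqref{eq:Hirota} holds identically in $t$ and $t'$.
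\end{proof}

\end{document}
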